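# Modulo-Counting Transductions of Ordered and Unordered Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nešetřil, Ossona de Mendez and Siebertz conjectured that first-order transductions with modulo counting have the same encoding power as first-order transductions. We prove that this is true for ordered graphs and false for graphs.

On ordered binary structures with bounded twin-width, every binary relation definable with modulo counting is first-order definable in a monadic expansion. It follows that the conjecture holds for every class of ordered graphs.

Without an order, the conjecture fails on a nowhere dense class and on a class with bounded twin-width. Moreover, transductions that count modulo $m$ can always be replaced by transductions that count modulo $n$ if and only if $m$ divides $n$. As an application, the depth-1 vertex minors of a class need not be a first-order transduction of that class.

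*Keywords:* first-order logic, modulo counting, transduction, twin-width, nowhere dense class, vertex minor.

## 1. Introduction

A first-order (FO) transduction colors the vertices of a graph and then defines a new graph by fixed formulas. Transductions compare graph classes by what they can encode. Some natural operations, such as simultaneous local complementations and matrix products over a finite field, are expressed instead in FO+MOD, the extension of FO by modulo-counting quantifiers. Since the coloring is free, one may hope to store all the required counts in it.

Nešetřil, Ossona de Mendez and Siebertz [19] showed that this can be done on classes with bounded expansion and on their transductions. They conjectured that it is always possible at the level of classes.

**Conjecture 1** ([19]). *A class of graphs $\mathscr D$ is an FO+MOD-transduction of a class $\mathscr C$ if and only if it is an FO-transduction of $\mathscr C$.*

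Preservation theorems support the conjecture. FO+MOD-transductions preserve bounded twin-width [7], and shallow vertex minors preserve monadic stability and monadic dependence [9]. These results show that the output class is tame, but they do not encode it in the input class. For monadic second-order logic, counting can be dispensed with when transducing laminar trees [11].

In this paper, we settle the conjecture and show that the answer depends on the presence of a linear order. On ordered structures with bounded twin-width, modulo counting can be replaced by a coloring (Theorem 5). Hence the conjecture holds for all classes of ordered graphs (Corollary 1).

Without an order, it fails in both of the usual directions beyond bounded expansion. It fails on a nowhere dense class (Theorem 7), and this construction determines exactly which moduli can replace which (Corollary 3). It also fails on a class with bounded twin-width, with an output of maximum degree 3 (Theorem 8). In the first example there are too many counts to store. In the second there is room for them, but no formula can find where they are stored.

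The positive result builds on the delayed decompositions of Pilipczuk and Sokołowski [20], Bourneuf and Thomassé [8], and Bonnet, Bourneuf, Geniet and Thomassé [3]. We need a first-order definable variant, which we obtain by modifying Gyárfás's layering of chord diagrams [15]. Lemma 1 is a version of the locality of contraction sequences [7, 14]. The use of counting to represent the nodes of a tree by leaves, in Section 5, follows [2, 10].

## 2. Preliminaries

### 2.1. Basics from model theory

Structures are finite and binary, meaning that all relations have arity at most two. A structure is *ordered* if one of its relations is a linear order. A *coloring*, or monadic expansion, adds a fixed finite number of unary predicates. The logic FO+MOD$_n$ extends FO by the quantifiers "the number of witnesses is $a$ modulo $n$". Thus FO+MOD$_1$ is FO, and FO+MOD is the union of these logics.

A *transduction* in a given logic consists of an integer $c$ and formulas $\nu_i(x)$ and $\varphi_{ij}(x,y)$ for $i,j\in[c]$, with one family $\varphi_{ij}$ for each output relation. From a coloring of $M$ it produces the structure whose elements are the pairs $(v,i)$ with $\nu_i(v)$. The elements $(u,i)$ and $(v,j)$ are related when $\varphi_{ij}(u,v)$ holds. The transduction is *without copying* if $c=1$. A class $\mathscr D$ is a transduction of $\mathscr C$ if one transduction produces every member of $\mathscr D$, up to isomorphism, from members of $\mathscr C$. A class is *monadically dependent* if the class of all graphs is not an FO-transduction of it.

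A relation given on each structure of a class is *definable* if a single FO formula defines it on each structure, in a suitable coloring. A definable set of tuples is *nameable* if it has a definable injection into $M\times[c]$ for a constant $c$. Its members can then be colored, and used as elements of a transduction.

A definable laminar family of intervals is nameable. Indeed, add all singletons, and name each larger member by the last element of its first maximal proper submember.

**Theorem 1** ([16]; see also [1]). *Every FO+MOD$_n$ formula $\varphi(x,y)$ is equivalent to a Boolean combination of FO+MOD$_n$ sentences and of FO+MOD$_n$ formulas evaluated in the substructure induced by the elements within a fixed distance of $x$ or $y$.*

**Theorem 2** ([12]). *Fix a finite monoid. In rooted forests, given by their ancestor order and labeled by elements of the monoid, the product of the labels along the path from a node to an ancestor is definable.*

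### 2.2. Graphs and matrices

Unless stated otherwise, matrices are over $\mathbb F_2$. Their rows and their columns are linearly ordered. A *rectangle* is the product of an interval of rows and an interval of columns. An $a\times b$ *grid* consists of $a$ disjoint row intervals and $b$ disjoint column intervals, and its *cells* are their products.

A set $P$ of positions *has* an $a\times b$ grid if some such grid meets $P$ in every cell. A family of such sets is *grid-free* if, for some $g$, no member has a $g\times g$ grid. This property is preserved by contracting intervals and, by Ramsey's theorem, by taking unions of a bounded number of sets.

**Theorem 3** ([4, 5, 6]).

1. *Bounded twin-width is preserved by FO-transductions and by substitution.*
2. *A class of graphs with bounded twin-width and no $K_{t,t}$ subgraph has bounded expansion.*
3. *The graphs obtained from $K_4$ by repeated 2-lifts have bounded twin-width.*
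4. *A class of ordered binary structures has bounded twin-width if and only if it is monadically dependent. For a monadically dependent class of matrices, there is $g$ such that every $g\times g$ grid has a cell of rank less than $g$.*

**Theorem 4** ([17]). *For every $g$ there is $c_g$ such that every set of at least $c_gp$ positions in a $p\times p$ matrix has a $g\times g$ grid.*

On a class of ordered structures with bounded twin-width, every definable grid-free set $P\subseteq M\times M$ is nameable. Indeed, its underlying graph has bounded expansion by Theorem 3, so it has a star coloring with boundedly many colors [18]. Each edge is then determined by one of its ends and the color of the other.

## 3. Elimination of modulo counting on ordered structures

Our main positive result is the following.

**Theorem 5.** *Let $\mathscr C$ be a class of ordered binary structures with bounded twin-width, and let $\varphi(x,y)$ be an FO+MOD formula. There is an FO formula $\psi(x,y)$ such that every $M\in\mathscr C$ has a monadic expansion $M^+$ in which, for all $u,v$,*
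$$M\models\varphi(u,v)\iff M^+\models\psi(u,v).$$

**Corollary 1.** *Let $\mathscr C$ be any class of ordered binary structures. A class of graphs is an FO+MOD-transduction of $\mathscr C$ if and only if it is an FO-transduction of $\mathscr C$.*

*Proof.* If $\mathscr C$ is not monadically dependent, it transduces all graphs. Otherwise its colorings have bounded twin-width, and Theorem 5 applies to each formula of the transduction. ∎

Entries of a matrix product over $\mathbb F_p$ are definable in FO+MOD$_p$, so we also get a statement about matrix calculus.

**Corollary 2.** *Consider tuples of matrices over $\mathbb F_p$ on a common ordered index set, with jointly bounded twin-width. The value of any fixed expression built from sums, products, transposes and Hadamard products is definable from the matrices.*

### 3.1. Overview of the proof

We view $\varphi$ as a matrix indexed by $M\times M$. Counting enters only in Lemma 1, which shows that $\varphi$ has bounded rank on two sets that are far apart. Lemmas 2 and 3 produce a definable grid-free set $P$ such that two intervals are far apart whenever their product avoids $P$. Theorem 6 then shows that *every* matrix with bounded rank on the rectangles avoiding $P$ is definable from $P$.

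### 3.2. Sets that are far apart

Consider a partition of a structure. Two distinct parts $A,B$ are *in conflict* if some binary relation is not constant on $A\times B$ or on $B\times A$. The *conflict distance* between two sets is the least distance, in the graph of conflicts, between a part meeting one set and a part meeting the other. Refining the partition does not decrease it. Two sets are *$(r,k)$-apart* if their conflict distance exceeds $r$ for some partition with at most $k$ parts.

**Lemma 1.** *Let $\varphi(\bar x,\bar y)$ be an FO+MOD formula of quantifier rank $q$. If $X$ and $Y$ are $(2^q,k)$-apart, then the number of distinct rows and columns of $\varphi$ on $X^{|\bar x|}\times Y^{|\bar y|}$ is bounded in terms of $\varphi$ and $k$.*

*Proof.* An atom involving both sides is determined by the parts containing its arguments. The other atoms and Boolean combinations are immediate. Let $\varphi=Qz\,\psi$, where $Q$ is an existential or a counting quantifier.

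Let $X'$ be the union of the parts at distance at most $2^{q-1}$ from $X$, and let $Y'$ be its complement. The induction hypothesis applies to $\psi$ on
$$(X^{|\bar x|}\times X')\times Y^{|\bar y|}\qquad\text{and on}\qquad X^{|\bar x|}\times(Y^{|\bar y|}\times Y').$$
For each row class of the first matrix, count the $z\in X'$ that put $(\bar u,z)$ in this class. Record only the residue of this number and whether it is zero. These data and the row class of $\bar u$ in the second matrix determine the row of $\bar u$ for $\varphi$. Columns are symmetric. ∎

### 3.3. Piercing the rectangles of large rank

**Lemma 2.** *For every monadically dependent class of matrices, there are a constant $K$ and a definable grid-free set $P$ of positions such that every rectangle avoiding $P$ has rank less than $K$.*

*Proof.* Take $g$ from Theorem 3, and put $k=2^g$, $s=2kc_{g^2}$ and $K=2^{2s+4}$. Write $\#Q$ for the number of distinct rows of a rectangle $Q$, so that $\operatorname{rank}Q\le\#Q\le2^{\operatorname{rank}Q}$.

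Call $(x,y)$ a *split* of $Q=[l,x]\times[l',y]$ if row $x$ differs from every earlier row of $Q$, but agrees with some earlier row $x'$ of $Q$ on $[l',y)$. Let $P_0$ be the set of splits of rectangles $Q$ with $k\le\#Q\le K$. Let $P$ be the union of the four versions of $P_0$ obtained by keeping or reversing each of the two orders. This set is definable.

*Step 1: $P$ is grid-free.* We first show that $P_0$ contains no arbitrarily large product $X\times Y$. Suppose that it does. Choosing the least witnesses makes $l,l',x'$ definable functions of $(x,y)$.

No definable function is injective on arbitrarily large products, since coloring its values would encode all bipartite graphs. By the canonical Ramsey theorem for products [21], we can therefore pass to $x_1<\dots<x_t$ and $y_1<\dots<y_t$, with $t>K$, on which each of the three functions depends on at most one coordinate. Write $Q_{ij}=[l_{ij},x_i]\times[l'_{ij},y_j]$.

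By Ramsey's theorem, we may assume that one of two cases holds. Either $l_{ij}$ depends only on $i$ and exceeds $x_{i-1}$ (the rows are *short*), or $l_{ij}\le x_1$ throughout (the rows are *long*). We assume the same for the columns.

- If rows and columns are short, the $Q_{ij}$ form a grid whose cells have rank at least $g$. This is impossible.
- If the columns are short and the rows are long, then $x_1,\dots,x_t$ are distinct rows of $Q_{tj}$. This contradicts $\#Q_{tj}\le K$.
- If the columns are long, then $y_j$ is the first of $y_1,\dots,y_t$ on which $x'_{ij}$ and $x_i$ disagree. So $x'_{ij}$ depends on $j$, and hence only on $j$. It precedes $x_1$, so the rows are long. Suppose that $i<h$ and $l'_{ij}\le l'_{hj}$. Then $x_i$ and $x_h$ both agree with $x'_{ij}$ on $[l'_{hj},y_j)$ and both disagree with it at $y_j$. They are thus equal in $Q_{hj}$, which is impossible. Hence the column interval of $Q_{ij}$ grows with $i$, and again $x_1,\dots,x_t$ are distinct rows of $Q_{tj}$.

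So $P$ contains no large product. If $P$ had arbitrarily large grids, Theorem 3 applied to the matrix of $P$ would give rectangles of bounded rank in which $P$ still has arbitrarily large grids. Many points of such a grid, in distinct rows and columns, would have equal rows and equal columns. They would span a large product in $P$.

*Step 2: $P$ meets every rectangle of rank at least $K$.* Such a rectangle contains a rectangle $Q$ with $\#Q=K$. We work inside $Q$.

We first find a rectangle $I\times J$ of rank at least $k$ such that the row strip $I$ and the column strip $J$ of $Q$ have rank at most $s$. Cut the rows greedily into strips of rank $s$, except that the last may have smaller rank. Do the same with the columns. By symmetry, assume that there are $p$ row strips and at most $p$ column strips. At least $p/2$ row strips have rank $s$.

Suppose that every cell has rank less than $k$. Read each row strip from left to right, and mark the cells at which its rank increases. There are at least $ps/2k$ marks, so by Theorem 4 they have a $g^2\times g^2$ grid. Each mark provides a combination of rows of its strip whose first nonzero entry lies in the marked cell. Merging the column intervals in groups of $g$ therefore gives a $g\times g$ grid whose cells have rank at least $g$. This contradiction shows that $I\times J$ exists.

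Consider the four rectangles that have $I\times J$ in a corner and extend to a corner of $Q$. One of them, $Q'$, satisfies $\#Q'\ge\sqrt{K/2}>2^{s+1}$. By symmetry, let $I\times J$ be in its upper left corner.

Exactly $\#Q'-1$ rows $x$ of $Q'$ are not its first row and differ from all its earlier rows. Each gives a split $(x,y)$ of a rectangle with the same upper left corner, where $y$ is the first column at which $x$ has become distinct from all earlier rows. Fewer than $2^s$ of these splits have $x\in I$, and at most $2^s$ have $y\in J$. For any other split, the rectangle contains $I\times J$ and is contained in $Q$. Hence this split belongs to $P$. ∎

**Lemma 3.** *Let $\mathscr C$ be a class of ordered structures with bounded twin-width, and let $r$ be a power of 2. There are $k$ and a definable grid-free set $P_r\subseteq M\times M$ such that two intervals $I,J$ are $(r,k)$-apart whenever $I\times J$ avoids $P_r$.*

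*Proof.* Let $P_1$ be the union of the diagonal and of the sets given by Lemma 2 for each binary relation and its converse. If $I\times J$ avoids $P_1$, then $I$ and $J$ are disjoint. Splitting them into their boundedly many row and column classes removes all conflicts between them.

Suppose that $P_r$ is constructed. Consider the matrix whose rows and columns are both indexed by $P_r$, in lexicographic order, with entry 1 at $((x,z),(y,z'))$ exactly when $z\le z'$. Since $P_r$ is nameable, these matrices form a monadically dependent class. Let $P'$ and $K$ be given by Lemma 2. Let $P_{2r}$ be the union of $P_r$ and the projection of $P'$ to the pairs $(x,y)$. It is definable and grid-free.

Let $I\times J$ avoid $P_{2r}$. Put $Z_I=\{z:(x,z)\in P_r\text{ for some }x\in I\}$, and define $Z_J$ likewise. The comparison matrix on $Z_I\times Z_J$ has rank less than $K$. So fewer than $2K$ disjoint intervals can meet both sets, since $2K$ of them would give a triangular submatrix of rank $K$.

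Repeatedly take a maximal interval missing $Z_I$ or missing $Z_J$, followed by one singleton. This partitions $M$ into $O(K)$ intervals. Each non-singleton interval $L$ is $(r,k)$-apart from $I$ or from $J$.

Take the common refinement of this partition, of the partitions witnessing these facts, and of $\{I,M\setminus I\}$. Refine further by the atomic types over each singleton, so that the singletons have no conflicts. The number of parts is bounded. A conflict path of length at most $2r$ from $I$ to $J$ would contain a part within distance $r$ of both. That part would lie in some non-singleton $L$, a contradiction. ∎

### 3.4. A definable tree of intervals

Let $H$ be a graph on the ordered set $\{0,\dots,n\}$ that contains the path $0,1,\dots,n$. We call its edges *chords* and view them as intervals $[l,r]$.

We define a tree $T(H)$ of intervals with root $[0,n]$. Intervals of length one are leaves. A longer node $[s,t]$ is cut into its children at the following points.

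- A point $z$ with $s<z<t$ is *forced* if a chord joins it to a point outside $(s,t)$.
- The *pivots* are $s=p_0<p_1<\dots=t$, where $p_{i+1}$ is the largest right end of a chord $[l,r]\subseteq[s,t]$ with $l\le p_i$.

The point $s+1$ is forced, so the construction terminates. A chord contained in $[s,t]$ has at most one pivot in its interior. Every child lies in a chord contained in $[s,t]$ whose right end is a pivot.

**Lemma 4.** *The nodes of $T(H)$ are definable in $H$ and its order.*

*Proof.* Give the points $0$ and $n$ depth $0$, and give depth $d+1$ to the points that cut a node of depth $d$. Write $d(z)$ for the depth of $z$. Two consecutive points among those of depth at most $d$ bound a node, which has depth $d$ unless it is a leaf. We use two facts.

(a) *If $[l,r]$ is a chord and $z\in[l,r]$, then $d(l),d(r)\le d(z)+1$.* Indeed, if $d(l)>d(z)$, then $l$ is interior to a node of depth $d(z)$ whose right end is at most $z$. So $l$ is forced in this node. The case of $r$ is symmetric.

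(b) *A node of depth $d\ge1$ lies in a chord $[l,r]$ that is contained in its parent and satisfies $d-2\le d(l)\le d+1$.* Let $[s,t]$ be the parent, and take a covering chord whose right end is a pivot. If $r<t$, then $d(r)=d$. If $r=t$ and $l>s$, then $l$ is forced and $d(l)=d$. If $[l,r]=[s,t]$, then one end has depth $d-1$. In each case (a) gives the claim.

Color the points by their depth modulo 20. Let $[l,r]$ be a chord, let $z\in[l,r]$, and let $-1\le j\le2$. We claim that $d(z)=d(l)+j$ if and only if both of the following hold:

- $d(z)\equiv d(l)+j\pmod{20}$;
- no chord $[l',r']\subseteq[l,r]$ containing $z$ has $d(l')-d(l)\equiv5,6,7$ or $8\pmod{20}$.

If such a chord exists, then (a) gives $d(l')\ge d(l)+5$, and then $d(z)\ge d(l)+4$. Conversely, suppose that the congruence holds but the equality fails. By (a), $d(z)\ge d(l)+19$. So $z$ is interior to a node of depth $d(l)+7$, whose parent is contained in $[l,r]$. Now (b) provides such a chord. This proves the claim.

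Thus, inside each chord $[l,r]$, the points of depth at most $d(l)+j$ are definable for $-1\le j\le2$. By (b), the non-root nodes are exactly the intervals between consecutive such points. ∎

### 3.5. Decoding matrices

A *board* consists of an ordered set of rows, an ordered set of columns, and a set of positions called *points*. Rows, columns and points may all be colored. A matrix on a board is *$k$-simple* if every rectangle without points has rank at most $k$. A class of boards is *decodable* if, for each $k$, a single FO formula defines every $k$-simple matrix on every board of the class, in a suitable coloring.

**Theorem 6.** *Every grid-free class of boards is decodable.*

We need two lemmas.

**Lemma 5.** *Let some elements be attached to the nodes of a rooted forest. Suppose that each node $w$ partitions the elements attached at or below it into at most $K$ numbered classes, and that each class at $w$ is contained in a class at its parent. Then the number of the class of $x$ at $w$ is definable.*

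*Proof.* Color each element by its initial class number. Label each node by the map from its class numbers to those of its parent, and apply Theorem 2. ∎

Suppose that the columns of a board are partitioned into intervals. The *coarse board* is obtained by contracting each interval to one column. The *fine board* of an interval $\rho$ consists of the columns of $\rho$, the points in them, and the rows containing these points.

**Lemma 6.** *If the coarse boards and the fine boards of a class are decodable, then so is the class. The same holds for partitions of the rows.*

*Proof.* Let $N$ be $k$-simple. For each $\rho$, the rows with no point in $\rho$ form maximal intervals $\gamma$. On $\gamma\times\rho$, a rank factorization gives
$$N(x,y)=\sum_{j=1}^k A_j(x,\rho)\,b_{\gamma,\rho,j}(y),$$
where the factors lie in the column space and the row space of this rectangle. Put $A_j(x,\rho)=0$ if row $x$ has a point in $\rho$.

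Each $A_j$ is $k$-simple on the coarse board. Indeed, on a rectangle without points, its columns are combinations of columns of the corresponding rectangle of $N$, which has no points either.

On the fine board of $\rho$, consider the restriction of $N$. For each $j$, consider also the matrix whose row $x$ is $b_{\gamma,\rho,j}$, where $\gamma$ immediately follows $x$; this row is zero if there is no such $\gamma$. These matrices are $k$-simple for the same reason. If some $\gamma$ precedes all the rows of the fine board, we store its vectors in the colors of the columns.

The partition is definable by marking the ends of its intervals. A row of a fine board is named by its first point, and a point of the coarse board by the first point contracted to it. So all these boards can be colored simultaneously, and their decoding formulas together define $N$. ∎

*Proof of Theorem 6.* Say that a class has *type* $(\alpha,\beta)$ if, for some $m$, no board has an $\alpha\times m$ grid or an $m\times\beta$ grid. We use induction on $\alpha+\beta$. If $\alpha=1$ or $\beta=1$, the points occupy boundedly many columns or rows. Then $k$-simple matrices have bounded rank, and are defined by coloring the rows and columns. Assume $\alpha,\beta\ge2$.

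*Step 1: reduction to permutations.* Lemma 6 with a single interval lets us delete the rows and columns without points. Now replace each row by one copy for each of its points, ordered by column. A $k$-simple matrix becomes $(k+2)$-simple. We check that the type is preserved.

Given an $\alpha\times m$ grid of the new board, each of the $\alpha-1$ boundaries between row intervals cuts at most one old row, at one column position. Keep a longest sequence of consecutive column intervals avoiding these positions. This gives an $\alpha\times m'$ grid of the old board, where $m'$ tends to infinity with $m$.

Given an $m\times\beta$ grid, no old row contains two of its row intervals, because $\beta\ge2$. So keeping every third row interval gives a grid of the old board.

We split the columns in the same way. We may thus assume that the points are $(i,\pi(i))$ for a permutation $\pi$ of $[n]$. We identify each point with its row and with its column.

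*Step 2: the tree and its runs.* Put $\pi(0)=0$ and $\pi(n+1)=n+1$. The *gap* $h\in\{0,\dots,n\}$ lies between rows $h$ and $h+1$. Its *span* is the open interval between $\pi(h)$ and $\pi(h+1)$. Join two gaps by a chord if they are consecutive or if their spans cross.

Let $T$ be the tree of Section 3.4 for these chords. It is definable by Lemma 4. We identify the node $[s,t]$ with the set of rows $s+1,\dots,t$.

The *runs* of a node are its first row, its last row, and the maximal sets of its other rows whose columns are consecutive. They partition the node, and each is an interval of columns.

A gap $h$ inside $[s,t]$ is forced exactly when rows $h$ and $h+1$ lie in different runs. This is clear for $h=s+1$ and $h=t-1$. For any other $h$, the two rows lie in different runs exactly when one of the sequences $\pi(0),\dots,\pi(s+1)$ and $\pi(t),\dots,\pi(n+1)$ meets the span of $h$. As $\pi(0)$ and $\pi(n+1)$ lie outside this span, that happens exactly when a chord joins $h$ to a gap outside $(s,t)$.

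Consequently, *every child lies in a single run of its parent*. The runs of the internal nodes therefore form a laminar family, in which each run is strictly contained in the corresponding run of the parent. Nodes and runs are nameable.

*Step 3: reduction to local boards.* For an internal node $u$, define a board $B_u$ as follows. Its rows are the grandchildren of $u$, where a leaf counts as its own child. Its columns are the runs of the children of $u$. Each row has one point, at the run containing it.

Let $N$ be $k$-simple. For a node $w$ with parent $v$, classify the rows of $w$ by their entries in the columns outside $v$. These columns lie on the two sides of the run of $v$ containing $w$, so there are at most $4^k$ classes. Similarly, for a run $\rho$ of a node $v$, classify the columns of $\rho$ by their entries in the rows outside $v$. There are again at most $4^k$ classes. Both classifications become coarser towards the root, so Lemma 5 defines the class numbers.

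Let $N^u_{ij}(w,\rho)$ be the entry of $N$ at a representative row of class $i$ in $w$ and a representative column of class $j$ in $\rho$. For unused class numbers, take any row of $w$ or column of $\rho$. A rectangle of $B_u$ without points spans a rectangle of the original board without points. So $N^u_{ij}$ is $k$-simple on $B_u$.

Let $x\ne y$, and let $u$ be their least common ancestor. Let $w$ be the row of $B_u$ containing $x$, and let $\rho$ be the column of $B_u$ containing $y$. As $x$ and $y$ lie in different children, we may replace first $x$ and then $y$ by its representative. Thus
$$N(x,y)=N^u_{ij}(w,\rho),$$
where $i$ and $j$ are the class numbers of $x$ and $y$.

The entries $N(x,x)$ are stored as colors. Each node and each run is used in boundedly many local boards, so these boards can be colored simultaneously. It remains to prove that they are decodable.

*Step 4: three kinds of decodable boards.* In each case, the points are those obtained by contraction.

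(A) *The rows are intervals partitioning a node $v$, and the columns are the runs of $v$.* These boards have type $(\alpha-1,\beta)$. Indeed, two consecutive runs are separated by a column whose point lies outside $v$, unless one of them is the first or last row of $v$. Given an $(\alpha-1)\times m$ grid, merge its column intervals in pairs. All but two of the merged intervals contain such a column. At least half of the corresponding points lie on the same side of $v$. They supply one more row interval, which gives an $\alpha\times m'$ grid of the original board with $m'\ge m/4-2$. Grids of size $m\times\beta$ lift directly.

(B) *The rows are the maximal intervals of rows contained in a run $\sigma$, and the columns are intervals partitioning $\sigma$.* These boards have type $(\alpha,\beta-1)$. The argument is the same, since between two consecutive rows of the board there is a point to the left or to the right of $\sigma$.

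(C) *The rows are consecutive children $v_1,\dots,v_m$ of a node, all in the same run, and the columns are their runs.* The cuts between these children are not forced, so they are pivots. Put $X=v_1\cup\dots\cup v_{i-2}$ and $Y=v_i\cup\dots\cup v_m$. No chord joins a gap inside $X$ to a gap inside $Y$, since it would have two pivots in its interior.

It follows that the columns of $X$ and $Y$ do not alternate as $XYXY$ or $YXYX$. Otherwise some gap inside $X$ would have a column of $Y$ in its span, and hence all of $Y$. Likewise some gap inside $Y$ would have all of $X$ in its span. These two statements are incompatible.

So the columns of $X$ lie in at most two intervals that contain no column of $Y$. In a $k$-simple matrix on this board, they form at most $4^k$ classes with respect to the rows $v_i,\dots,v_m$. The classes become coarser as $i$ increases. Apply Lemma 5 to the path $1,\dots,m$, and let row $v_i$ store its entry on each class. This defines the entry of row $v_i$ at a run of $v_j$ for $j\le i-2$. The case $j\ge i+2$ is symmetric. The remaining three entries of each column are stored in its color. Hence these boards are decodable.

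*Step 5: decoding $B_u$.* We apply Lemma 6 three times.

1. Partition the columns of $B_u$ by the runs $\sigma$ of $u$. The coarse board is of kind (A).
2. In the fine board of $\sigma$, partition the rows by the maximal intervals of rows contained in $\sigma$. The coarse board is of kind (B).
3. In each resulting fine board, partition the rows by the children of $u$. The coarse board is of kind (C). The fine boards are of kind (A) or have a single entry.

Kinds (A) and (B) are decodable by induction. This completes the proof. ∎

### 3.6. The main proof

*Proof of Theorem 5.* Let $q$ be the quantifier rank of $\varphi$, and let $P=P_{2^q}$ be given by Lemma 3. By Lemma 1, the matrix of $\varphi$ is $k$-simple on the board $(M,M,P)$ for a constant $k$. These boards are grid-free, so by Theorem 6 a single FO formula defines the matrix in a coloring of the board. Since $P$ is definable and nameable, this formula translates into an FO formula on a coloring of $M$. ∎

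## 4. Nowhere dense classes and shallow vertex minors

**Theorem 7.** *For every $m\ge2$, there are a class $\mathscr C$ of graphs with locally bounded treewidth, hence nowhere dense, and a class $\mathscr D$ with the following properties.*

- *$\mathscr D$ is an FO+MOD$_m$-transduction of $\mathscr C$ without copying.*
- *$\mathscr D$ is not an FO+MOD$_n$-transduction of $\mathscr C$ for any $n$ that is not a multiple of $m$.*

Taking $n=1$ refutes Conjecture 1. Since counting modulo a multiple of $m$ expresses counting modulo $m$, we get the following classification.

**Corollary 3.** *Every FO+MOD$_m$-transduction of every graph class $\mathscr C$ is an FO+MOD$_n$-transduction of $\mathscr C$ if and only if $m$ divides $n$.*

A *depth-1 vertex minor* is obtained by locally complementing at the vertices of an independent set and then deleting vertices. For $m=2$, the class $\mathscr D$ constructed below consists of such minors.

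**Corollary 4.** *There is a nowhere dense class whose depth-1 vertex minors are not an FO-transduction of it.*

### 4.1. Formulas on graphs of large girth

Fix $n$. The *$\theta$-reduction* of a natural number is the number itself if it is less than $\theta$. Otherwise it records only that the number is at least $\theta$, together with its residue modulo $n$.

In a labeled graph of girth greater than $2r$, the *$r$-shape* of $(u,v)$ is the sequence of labels on the path of length at most $r$ from $u$ to $v$. If there is no such path, it records this fact and the labels of $u$ and $v$.

**Lemma 7.** *For every finite set of FO+MOD$_n$ formulas $\varphi(x,y)$ there are $r,\theta,L$ such that every colored graph of large enough girth has a labeling $\lambda$ with $L$ labels satisfying the following.*

1. *In this graph, the truth of each $\varphi(u,v)$ depends only on the $r$-shape of $(u,v)$.*
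2. *The label of a vertex is a fixed function of its color and of the $\theta$-reduced numbers of its neighbors with each label.*

*Proof.* Apply Theorem 1. Let $\rho$ be the radius of the local formulas and $q$ their quantifier rank. Put $r=2\rho+1$ and $\theta=q+2$. Let $\lambda_0$ be the coloring. Let $\lambda_{h+1}(v)$ consist of $\lambda_h(v)$ and the $\theta$-reduced numbers of neighbors of $v$ with each value of $\lambda_h$. Then $\lambda=\lambda_\rho$ satisfies (2).

The union of the $\rho$-balls around $u$ and $v$ induces either two separate trees, or a path of length at most $r$ with trees hanging from its vertices. Define the *profile* of a rooted tree recursively as the color of the root and the $q$-reduced numbers of child subtrees with each profile. By the usual composition argument, the profiles of these trees determine the formulas of rank $q$.

By induction on $h$, for every edge $ww'$, the profile of the depth-$h$ tree at $w$ away from $w'$ is determined by $\lambda_h(w)$ and $\lambda_h(w')$. Indeed, one subtracts $w'$ from the neighbor counts of $w$. Subtracting up to two neighbors gives the profiles of the trees hanging from the path. This proves (1). ∎

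### 4.2. The construction

Fix $t$ and $g\ge8$, and let $X,Z$ be disjoint sets of size $p$. For some $\varepsilon>0$ and all large $p$, there is a set $E$ of at least $p^{1+\varepsilon}$ hyperedges with the following properties. Each $e\in E$ consists of two vertices $x_e,y_e\in X$ and $t$ vertices of $Z$, and the incidence graph $H_0$ has girth greater than $g$. This is the standard deletion argument [13]: among about $2p^{1+\varepsilon}$ random hyperedges, with $\varepsilon<1/g$, the expected number of short cycles is $o(p)$.

Let $H$ be obtained from $H_0$ by keeping each incidence between $E$ and $Z$ independently with probability $1/2$. Let $d(e)$ be the number of these incidences kept at $e$. We define two graphs.

- The graph $G$ has vertex set $X\cup Z$. It joins $x\in X$ to $z\in Z$ when they have a common neighbor in $H$.
- The graph $G^*$ has vertex set $X$. It joins two vertices when their number of common neighbors in $G$ is not divisible by $m$.

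By the girth condition, $x_e$ and $y_e$ have exactly $d(e)$ common neighbors in $G$. For $m=2$, the graph $G^*$ is obtained from $G$ by locally complementing at $Z$ and deleting $Z$.

**Lemma 8.** *Let $\mathsf T$ be an FO+MOD$_n$-transduction with $m\nmid n$, and let $t,g$ be large enough. With probability tending to 1 as $p\to\infty$, the graph $G^*$ is produced by $\mathsf T$ neither from $G$ nor from any graph constructed in the same way from an incidence graph of girth greater than $p^3$.*

*Proof.* The graph $G$ is FO-definable in $H$ with its three sides marked. So we may regard $\mathsf T$ as acting on colorings of $H$ in which all vertices of $E$ have the same color. Take $r,\theta,L$ from Lemma 7.

Suppose that $\mathsf T$ produces $G^*$ from $G$. We guess the following data:

- the injection $\iota:X\to(X\cup Z)\times[c]$ that identifies $G^*$ with the output;
- the restriction of $\lambda$ to $X\cup Z$;
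- the function that gives adjacency from the $r$-shape and the copy indices.

There are $2^{O(p\log p)}$ guesses. Fix one.

For each $e$, let $P_e$ be the path of length at most $r$ in $H_0$ between the vertices underlying $\iota(x_e)$ and $\iota(y_e)$, if it exists. Call an incidence *exposed* if it lies on some $P_e$. At most $r|E|$ incidences are exposed. For $t\ge4r$, at least half of the hyperedges therefore have at least $t/2$ unexposed incidences with $Z$. Call these hyperedges *good*.

Let $Y_e$ record which exposed incidences at $e$ are kept, and the $\theta$-reduced number of neighbors of $e$ in $H$ with each guessed label. Let $b_e$ indicate whether $m\nmid d(e)$. If the guess is right, the family $(Y_e)$ determines the labels on $E$, then all the relevant shapes, and hence all the bits $b_e$. It does so by a rule depending only on the guess.

The pairs $(Y_e,b_e)$ are independent. So the probability that this rule gives every bit correctly is at most $\prod_e\eta_e$, where $\eta_e$ is the best probability of predicting $b_e$ from $Y_e$.

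Let $e$ be good. At least $t/2L$ of its unexposed incidences lead to vertices with the same guessed label. Condition on all its other incidences, and let $S$ be the number kept among these. As $t\to\infty$, the probability that $S<\theta$ tends to 0, and $S$ becomes uniform modulo $mn$. For $S\ge\theta$, the variable $Y_e$ depends only on $S$ modulo $n$.

Pair each residue of $S$ modulo $mn$ for which $m\mid d(e)$ with that residue plus $n$. Since $m\nmid n$, the two residues give the same $Y_e$ and different values of $b_e$. Every prediction thus fails with probability at least $1/m-o(1)$. So $\eta_e\le1-\frac1{2m}$ for large $t$, and the total probability is at most
$$2^{O(p\log p)}\Bigl(1-\frac1{2m}\Bigr)^{|E|/2}=o(1).$$

Now suppose that $\mathsf T$ produces $G^*$ from a graph whose incidence graph has girth greater than $p^3$. The paths of length at most $r$ between the at most $p$ vertices used form a forest. This forest has at most $rp$ edges, since it is covered by the paths corresponding to a spanning forest of the relation "at distance at most $r$".

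The output is determined by this labeled forest, by $\iota$, and by the adjacency function. So there are only $2^{O(p\log p)}$ possible outputs on $X$. Each equals $G^*$ with probability at most $(1-\frac1{2m})^{|E|/2}$, and the same estimate applies. ∎

*Proof of Theorem 7.* Enumerate as $\mathsf T_1,\mathsf T_2,\dots$ all the FO+MOD$_n$-transductions with $m\nmid n$. Choose pairs $(G_i,G_i^*)$ successively, with parameters $t_i,g_i,p_i$, so that:

- the conclusion of Lemma 8 holds for $\mathsf T_i$;
- $g_i>p_{i-1}^3$;
- $p_i>p_{i-1}$, and $G_i^*$ is too large to be produced by $\mathsf T_i$ from an earlier $G_j$.

Then $\mathsf T_i$ produces $G_i^*$ from no $G_j$. Take $\mathscr C=\{G_i\}$ and $\mathscr D=\{G_i^*\}$.

For a fixed radius and all large $i$, every ball of $G_i$ arises from a forest of hyperedges. Its blocks are subgraphs of $K_{2,t_i}$, so it has treewidth at most 2. Hence $\mathscr C$ has locally bounded treewidth. ∎

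## 5. Unordered classes with bounded twin-width

**Theorem 8.** *There are a class $\mathscr C$ of graphs with bounded twin-width and a class $\mathscr D$ of graphs with maximum degree 3 such that $\mathscr D$ is an FO+MOD$_m$-transduction of $\mathscr C$, without copying, for every $m\ge2$, but is not an FO-transduction of $\mathscr C$.*

### 5.1. The construction

The iterated 2-lifts of $K_4$ are cubic. They have unbounded girth, because the mod 2 homology cover is an iterated 2-lift and at least doubles the girth. Cubic graphs of large girth have large treewidth [23].

For each $i\ge1$ we build a rooted tree $T_i$ with all leaves at depth $i$. The children of each internal node $v$ are the vertices of such a lift $G_v$. We choose these graphs one at a time, in order of $i$ and then of depth. If $v$ is the $k$-th node treated, let $s_v$ be $k$ plus the total order of the earlier graphs. We require the girth and the treewidth of $G_v$ to exceed $s_v^3$.

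Identify each node with the set of leaves below it. The structure $M_i$ has the leaves as its domain, and two symmetric relations. For distinct leaves $x,y$ with least common ancestor $v$:

- $E(x,y)$ holds if the children of $v$ containing $x$ and $y$ are adjacent in $G_v$;
- $E_0(x,y)$ holds if $v$ has even depth.

The structures $M_i$ are obtained by substitution, so they have bounded twin-width.

To obtain graphs, take two copies of the domain, one carrying $E$ and the other $E_0$, and join corresponding elements by a perfect matching. The resulting class $\mathscr C$ is an FO-transduction of $\{M_i\}$, and it transduces $\{M_i\}$ without copying. We can therefore work with the $M_i$.

Choose one *special* child of each internal node $v$, and let $Q_v$ be $G_v$ without it. Let $D_i$ be the disjoint union of the $Q_v$ for $v\in T_i$, and put $\mathscr D=\{D_i\}$.

**Lemma 9.** *For every $m\ge2$, the class $\mathscr D$ is an FO+MOD$_m$-transduction of $\{M_i\}$ without copying.*

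*Proof.* Let $x\ne y$ have least common ancestor $v$. Call $a\notin\{x,y\}$ a *witness* if $E_0(a,x)$ and $E_0(a,y)$ both differ in truth value from $E_0(x,y)$. All witnesses lie outside $v$.

We claim that $z\in v$ exactly when every witness $a$ satisfies $a\ne z$ and $E_0(a,z)\leftrightarrow E_0(a,x)$. This condition clearly holds for $z\in v$. For $z\notin v$, either $z$ is itself a witness, or any leaf below a sibling of $v$ violates the condition. So the tree is FO-definable, with nodes represented by pairs of leaves.

Fix a nonzero $\sigma\in\mathbb Z_m^2$. We assign values in $\mathbb Z_m^2$ to the nodes from the top down, so that each value is the sum of the values of the children. The special child gets $\sigma$. Two other children get values different from $\sigma$ that give the required sum, which is possible because the group has at least three elements. The remaining children get 0.

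Color the leaves by their values. Counting modulo $m$ recovers the value of each node, and so identifies the special children.

For a leaf $x$, let $\tau(x)$ be its highest ancestor from which $x$ is reached through special children only. The map $\tau$ is a bijection from the leaves to the non-special nodes. Keep the leaves for which $\tau(x)$ is not the root. Join $x$ and $y$ when $\tau(x),\tau(y)$ are siblings and $E(x,y)$ holds. The result is $D_i$. ∎

### 5.2. Colorings are uniform somewhere

Fix a finite set of colors and a coloring of $M_i$. Write $M[w]$ for the substructure induced by a node $w$. A node is *$(q,s)$-uniform* if it has height at least $s$ and, for each $j\le s$, its descendants $w$ at distance $j$ all give structures $M[w]$ with the same rank-$q$ FO theory.

For large $i$, all the pointed graphs $(G_v,w)$ have the same rank-$q$ type, since they are cubic of large girth. Suppose that all children of $v$ have the same rank-$q$ theory, and let $x$ lie in a child $w$. Playing the Ehrenfeucht–Fraïssé game in $G_v$ and in the children shows the following.

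($*$) The rank-$q$ type of $(M[v],x)$ depends only on that of $(M[w],x)$ and on the parity of the depth of $v$.

**Lemma 10.** *For all $q$ and $s$, if $i$ is large enough, then every coloring of $M_i$ has a $(q,s)$-uniform node.*

*Proof.* We use induction on $q$, the case $q=0$ being trivial. Take a $(q,s')$-uniform node with $s'$ very large, and consider the levels $0,\dots,s'$ below it.

Let $\Theta$ be the finite set of rank-$q$ types with one free variable. Let $S(w)\subseteq\Theta$ be the set of types realized in $M[w]$. This set determines the rank-$(q+1)$ theory of $M[w]$. By ($*$), there are maps $f_j:\Theta\to\Theta$ such that, for every $v$ at level $j<s'$,
$$S(v)=\bigcup_{w\text{ child of }v}f_j(S(w)).$$

By Ramsey's theorem, we can select $|\Theta|+3$ levels, pairwise at least $s$ apart, such that the composition of the $f_j$ between any two of them is the same map $e$. Then $e\circ e=e$. At every selected level but the last, $S(v)$ lies in the image of $e$, so $e$ fixes it pointwise. Except at the last two selected levels, $S(v)$ is therefore the union of the sets $S(w)$ over its descendants at the next selected level.

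Start at the first selected level. Move to such a descendant with $S(w)\subsetneq S(v)$ as long as possible. After fewer than $|\Theta|$ moves, we reach a node $v$ whose descendants at the next selected level all have the same set $S$. By the displayed equation, the same holds at each intermediate level below $v$. So $v$ is $(q+1,s)$-uniform. ∎

### 5.3. The lower bound

*Proof of Theorem 8.* Suppose that an FO-transduction $\mathsf T$, with quantifier rank $q$ and $c$ copies, produces every $D_i$. Take $i$ large, and let $D_i$ be produced from a coloring of $M_j$. Each output vertex lies on a leaf of $T_j$. In this proof, constants depend only on $\mathsf T$.

If two sets of leaves are $(2^q,k)$-apart for a constant $k$, then only boundedly many output edges join them. This follows from Lemma 1 and the degree bound. In particular, boundedly many edges leave any node, since each element outside a node has the same relations to all the elements in it.

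If $j\ne i$, let $v$ be the root of $T_i$. If $j=i$, let $v$ be a $(q+1,2)$-uniform node.

In the latter case, no output edge leaves a child $w$ of $v$. Indeed, suppose that an edge joins a copy of $x\in w$ to a copy of $y\notin w$. The node $w$ has at least four children, all with the same rank-$(q+1)$ theory. By ($*$), each of them contains a leaf $x'$ with the same rank-$q$ type as $x$ in $M[w]$. Then $(x',y)$ and $(x,y)$ have the same rank-$q$ type in the colored structure $M_i$. So the copy of $y$ has degree at least 4, which is impossible.

Consider the copy of $Q_v$ in the output, and let $W$ be any set of its vertices. We show that deleting $O(s_v)$ vertices of $Q_v$ leaves at most $2|W|/3$ elements of $W$ in each component. This implies that $Q_v$ has treewidth $O(s_v)$ [22]. For large $i$, that contradicts the choice of $G_v$.

If $|W|\le2c$, delete $W$. Otherwise let $u$ be a deepest node of $T_j$ carrying more than half of $W$. It is not a leaf, and each of its children carries at most half of $W$. Delete one end of each edge leaving $u$. There are three cases.

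- **$u=v$.** No edge leaves a child of $u$, so we are done.
- **$G_u$ was chosen before $G_v$.** Then $u$ has at most $s_v$ children. Delete one end of each edge leaving a child.
- **$G_u$ was chosen after $G_v$.** Then its girth exceeds $|G_v|^3$. Let $Y$ be the set of children of $u$ that carry vertices of $Q_v$, and put $r=2^q$. The set $Y$ and the paths of length at most $r$ in $G_u$ between its members form a forest. By the centroid argument, there are a child $w_0$ and a partition of $Y\setminus\{w_0\}$ into $Y_1,Y_2$ such that each $Y_a$ carries at most $2|W|/3$ elements of $W$, and $Y_1,Y_2$ are at distance more than $r$ in $G_u-w_0$.

In the last case, partition the leaves as follows. The node $w_0$ is one part. The other children of $u$ are grouped by their adjacency to $w_0$ and by their distance from $Y_1$ in $G_u-w_0$, capped at $r+1$. The leaves outside $u$ are grouped by their relations to $u$.

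This partition shows that the leaves below $Y_1$ and the leaves below $Y_2$ are $(r,O(r))$-apart. So boundedly many edges join them. Deleting one end of each of these edges, and of each edge leaving $w_0$, completes the proof. ∎

## 6. Discussion

The order cannot be removed from Theorem 5 even for cographs. Repeat the construction of Section 5 with large edgeless graphs $G_v$, so that $M_i$ is the cograph $E_0$. Consider the relation "$x$ is reached through special children from the child of the least common ancestor of $x$ and $y$ that contains $x$". By the proof of Lemma 9, it is FO+MOD-definable in a coloring. Lemma 10 still applies, and shows that the relation is not FO-definable in any coloring.

This example does not refute Conjecture 1 for cographs, because a transduction may obtain the same output from a different input. Our counterexamples have unbounded clique-width and are not closed under subgraphs, which leaves the following question.

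**Problem 1.** Does Conjecture 1 hold for classes with bounded clique-width? Does it hold for monotone classes?

Theorem 5 covers formulas with two free variables, which is what graph transductions require. Unlike the result of [19], it provides neither an existential formula nor a running time.

**Problem 2.** Does Theorem 5 extend to any number of free variables, with an expansion computable in linear time?

## References

1. S. van Bergerem, M. Grohe, C. Lenz, N. Schweikardt, A rank-preserving Gaifman normal form for first-order logic on weighted structures, arXiv:2609.37337.
2. M. Bojańczyk, The category of MSO transductions, arXiv:2305.18039.
3. É. Bonnet, R. Bourneuf, C. Geniet, S. Thomassé, Factoring pattern-free permutations into separable ones, SODA 2024.
4. É. Bonnet, E. J. Kim, S. Thomassé, R. Watrigant, Twin-width I: tractable FO model checking, J. ACM 69 (2022).
5. É. Bonnet, C. Geniet, E. J. Kim, S. Thomassé, R. Watrigant, Twin-width II: small classes, Combinatorial Theory 2 (2022).
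6. É. Bonnet, U. Giocanti, P. Ossona de Mendez, P. Simon, S. Thomassé, S. Toruńczyk, Twin-width IV: ordered graphs and matrices, J. ACM 71 (2024).
7. É. Bonnet, U. Giocanti, P. Ossona de Mendez, S. Thomassé, Twin-width V: linear minors, modular counting, and matrix multiplication, STACS 2023.
8. R. Bourneuf, S. Thomassé, Bounded twin-width graphs are polynomially χ-bounded, arXiv:2303.11231.
9. H. Buffière, E. Kim, P. Ossona de Mendez, Shallow vertex minors, stability, and dependence, arXiv:2405.00408.
10. R. Campbell, B. Guillon, M. M. Kanté, E. J. Kim, N. Köhler, CMSO-transducing tree-like graph decompositions, STACS 2025.
11. R. Campbell, N. Köhler, The role of counting quantifiers in laminar set systems, arXiv:2512.02617.
12. T. Colcombet, A combinatorial theorem for trees, ICALP 2007.
13. P. Erdős, A. Hajnal, On chromatic number of graphs and set-systems, Acta Math. Acad. Sci. Hungar. 17 (1966).
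14. J. Gajarský, M. Pilipczuk, W. Przybyszewski, S. Toruńczyk, Twin-width and types, ICALP 2022.
15. A. Gyárfás, On the chromatic number of multiple interval graphs and overlap graphs, Discrete Math. 55 (1985).
16. D. Kuske, N. Schweikardt, Gaifman normal forms for counting extensions of first-order logic, ICALP 2018.
17. A. Marcus, G. Tardos, Excluded permutation matrices and the Stanley–Wilf conjecture, J. Combin. Theory Ser. A 107 (2004).
18. J. Nešetřil, P. Ossona de Mendez, *Sparsity: Graphs, Structures, and Algorithms*, Springer, 2012.
19. J. Nešetřil, P. Ossona de Mendez, S. Siebertz, Modulo-counting first-order logic on bounded expansion classes, Discrete Math. 347 (2024), 113700; arXiv:2211.03704.
20. M. Pilipczuk, M. Sokołowski, Graphs of bounded twin-width are quasi-polynomially χ-bounded, J. Combin. Theory Ser. B 161 (2023).
21. R. Rado, Direct decomposition of partitions, J. London Math. Soc. 29 (1954).
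22. N. Robertson, P. D. Seymour, Graph minors XIII: the disjoint paths problem, J. Combin. Theory Ser. B 63 (1995).
23. C. Thomassen, Girth in graphs, J. Combin. Theory Ser. B 35 (1983).
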